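\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bt}{\mathbf{B}}
\newcommand{\Lt}{\mathbf{L}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\Wt}{\mathbf{W}}
\newcommand{\Ht}{\mathbf{H}}
\newcommand{\BSTA}{\mathrm{STA}_{\bt}}
\newcommand{\K}{\mathrm{K}_{\mathcal B}^{\mathcal C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\prog}{\mathcal{P}}
\newcommand{\lin}{\multimap}
\newcommand{\bang}{\mathord{!}}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\newcommand{\tm}[1]{\mathtt{#1}}
\newcommand{\lif}[3]{\tm{if}\ #1\ \tm{then}\ #2\ \tm{else}\ #3}
\newcommand{\caseof}[2]{\tm{case}\ #1\ \tm{of}\ #2}
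\newcommand{\FV}{\mathrm{FV}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\spc}{\mathtt{space}}
\newcommand{\mk}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{A Short Proof that $\BSTA$ Characterizes PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gaboardi, Marion and Ronchi Della
Rocca that $\BSTA$, the soft type assignment system with booleans,
characterizes PSPACE. For soundness, one induction on type derivations shows
both that their evaluation machine returns a boolean and that it performs
polynomially many variable lookups on each branch of its computation. Neither
subject reduction nor strong normalization is used. The space bound for a
program of size $n$ and degree $d$ improves from $6n^{3d+3}$ to $n^{d+2}+1$,
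and this exponent is optimal for the machine. For completeness, we simulate
Alternating Turing Machines on a circular tape, using the additive conditional
to read the tape without consuming it.
\end{abstract}

\section{Introduction}

Implicit Computational Complexity describes complexity classes by disciplines
on programs that mention no resource bound. For polynomial space, such a
discipline is the type assignment system $\BSTA$ of Gaboardi, Marion and
Ronchi Della Rocca \cite{GMR08,GMR}. Their theorem has two halves. Programs
typable with a fixed degree are evaluated in polynomial space by a
call-by-name machine $\K$, and every problem in PSPACE is decided by a
typable term. We give simpler proofs of both halves, for the same type
system, the same machine and the same measure of space.

\medskip\noindent\textbf{Soft types and space}\quad
The system $\BSTA$ extends STA \cite{GR07}, which is based on Lafont's Soft
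Linear Logic \cite{Laf}, by a conditional whose test and branches share one
context. The soundness proof in \cite{GMR} follows a type derivation through
the evaluation. It establishes generation and substitution lemmas, subject
reduction, and strong normalization by translation into System F. A weighted
substitution lemma then bounds the $\beta$-steps and conditionals on a branch
of the computation. Variable lookups need a second argument, based on sliced
occurrences. Finally, the three components of a configuration are estimated
one by one.

\medskip\noindent\textbf{Contribution}\quad
Our soundness proof rests on two observations. First, a lookup is the only
step that increases the \emph{total} size of a configuration, so nothing else
has to be counted. Second, lookups can be counted without transforming any
derivation. We give each closed term a numerical \emph{norm} at each type. At
the boolean type, it is the largest number of lookups on a branch. At a
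function type, it is the most that the function adds to the norm of its
argument. The modality $\bang$ multiplies it by a fixed integer, the size of
the program. Each typing rule becomes an elementary inequality
(Lemma~\ref{lem:adequacy}), and termination is simply finiteness of the norm.

For completeness we keep the higher order iteration of \cite{GMR} and
simplify what is iterated. Since the test of a conditional does not consume
its variables, a transition need not take a configuration apart and rebuild
it. Three one-line operations on words suffice, with no tensor products and
no arithmetic on numerals.

We use two external results, both only for completeness: the Church--Rosser
theorem for the pure $\lambda$-calculus \cite{Bar}, and the inclusion of
PSPACE in alternating polynomial time \cite{CKS}.

\medskip\noindent\textbf{Related works}\quad
Our norms are a form of quantitative realizability. Dal Lago and Hofmann
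\cite{DLH} developed this method to prove time bounds for several systems,
including Soft Affine Logic; see also Brunel and Terui \cite{BT}. The closest
formulation is Brunel's \cite{Bru}, where terms are tested against stacks, in
Krivine's style, and both carry quantities. The models of \cite{DLH,Bru} take
their quantities in resource monoids. Here integers suffice, because the
multiplier is chosen once the program is known, and what they measure is a
single branch of a possibly exponential computation.

Multiplying at each promotion comes from Lafont's weights \cite{Laf}, and
taking a maximum at each conditional from the space weight of \cite{GMR}.
Hofmann \cite{Hof} had earlier given a semantic PSPACE bound for restricted
duplication in a different language. Capdevielle \cite{Cap} proves an
analogue of the theorem for a light affine system by bounding the depth of an
alternating machine. His proof also goes through subject reduction, System F
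and a separate count of lookups. The iteration scheme of
Section~\ref{sec:complete} goes back to Leivant and Marion \cite{LM}, and our
operations on words adapt the folklore reversal and predecessor on Church
encodings.

\medskip\noindent\textbf{Outline of the paper}\quad
Section~\ref{sec:system} recalls $\BSTA$. Section~\ref{sec:sos} recalls the
machine and bounds its space in terms of lookups. Sections~\ref{sec:sound}
and~\ref{sec:complete} prove soundness and completeness, and
Section~\ref{sec:concl} concludes.

\section{Soft Type Assignment system with Booleans}\label{sec:system}

The definitions of this section are those of \cite{GMR}.

\begin{definition}[$\Lambda_{\mathcal B}$]
\emph{Terms} are given by
\[
M,N,P::= x\mid \0\mid\1\mid\lambda x.M\mid MN\mid\lif{M}{N}{P},
\]
up to renaming of bound variables. We write $b$ for either boolean, $\0$
(true) or $\1$ (false), and $\vec V$ for a possibly empty sequence of
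arguments. The reduction $\to_{\beta\delta}$ is generated, in any context, by
$(\lambda x.M)N\to M[N/x]$ and $\lif{b}{N_\0}{N_\1}\to N_b$. Its equivalence
closure is $=_{\beta\delta}$. The \emph{size} of a term is defined by
\begin{gather*}
|x|=|b|=1,\qquad |\lambda x.M|=|M|+1,\qquad |MN|=|M|+|N|,\\
|\lif{M}{N}{P}|=|M|+|N|+|P|+1 .
\end{gather*}
\end{definition}

\begin{definition}[$\BSTA$]
\emph{Linear types} $A,B$ and \emph{types} $\sigma,\tau$ are given by
\[
A::=\bt\mid\alpha\mid\sigma\lin A\mid\forall\alpha.A,
\qquad\qquad \sigma::=A\mid\bang\sigma .
\]
A \emph{context} $\Gamma$ assigns types to finitely many variables. The
notation $\Gamma,\Delta$ requires disjoint domains, and $\bang\Gamma$
prefixes every type in $\Gamma$ by $\bang$. The rules are in
Table~\ref{tab:types}. The \emph{degree} of a derivation is the largest
number of $(sp)$ rules on one of its branches. A \emph{program} is a term $M$
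such that $\vdash M:\bt$, and $\prog_d$ is the set of programs having such a
derivation of degree at most $d$.
\end{definition}

\begin{table}[ht]
\[
\begin{array}{c}
\dfrac{}{x:A\vdash x:A}\,(Ax)\qquad
\dfrac{}{\vdash b:\bt}\,(\bt_b I)\qquad
\dfrac{\Gamma\vdash M:\sigma}{\Gamma,x:A\vdash M:\sigma}\,(w)
\\[3.5ex]
\dfrac{\Gamma,x:\tau\vdash P:A}{\Gamma\vdash\lambda x.P:\tau\lin A}\,({\lin}I)
\qquad
\dfrac{\Gamma\vdash P:\tau\lin A\quad\Delta\vdash N:\tau}
      {\Gamma,\Delta\vdash PN:A}\,({\lin}E)
\\[3.5ex]
\dfrac{\Gamma,x_1:\tau,\dots,x_n:\tau\vdash P:\sigma}
      {\Gamma,x:\bang\tau\vdash P[x/x_1,\dots,x/x_n]:\sigma}\,(m)
\qquad
\dfrac{\Gamma\vdash M:\sigma}{\bang\Gamma\vdash M:\bang\sigma}\,(sp)
\\[3.5ex]
\dfrac{\Gamma\vdash M:A\quad\alpha\text{ not free in }\Gamma}
      {\Gamma\vdash M:\forall\alpha.A}\,(\forall I)
\qquad
\dfrac{\Gamma\vdash M:\forall\alpha.B}{\Gamma\vdash M:B[A/\alpha]}\,(\forall E)
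\\[3.5ex]
\dfrac{\Gamma\vdash P:\bt\quad\Gamma\vdash N_\0:A\quad\Gamma\vdash N_\1:A}
      {\Gamma\vdash\lif{P}{N_\0}{N_\1}:A}\,(\bt E)
\end{array}
\]
\caption{The rules of $\BSTA$.}\label{tab:types}
\end{table}

Two facts can be read off the rules. Every free variable of a typed term is
declared in its context, and the term in a premise is never larger than the
term in the conclusion. We need no other syntactic property of the system.

\section{Structural Operational Semantics}\label{sec:sos}

In this section we reduce the space used by the machine to a single number,
the cost of its input. Types play no role here.

\subsection{The evaluation machine $\K$}

An \emph{m-context} $\cA$ is a sequence of assignments $x:=N$ to distinct
variables. We write $\varepsilon$ for the empty sequence and $@$ for
concatenation. A \emph{$\bt$-context} is a stack of pending conditionals:
\[
\cC::=\circ\mid(\lif{\cC}{N_\0}{N_\1})\vec V .
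\]
We write $\cC[X]$ for the result of putting $X$ in the hole $\circ$. The
machine of \cite{GMR}, a relative of Krivine's \cite{Kri}, is given in
Table~\ref{tab:machine}. Its derivations are called \emph{computations}. A
node $\cC,\cA\models M\Downarrow b$ is a \emph{configuration} with
\emph{subject} $M$, and an instance of $(h)$ is a \emph{lookup}. A closed
term $M$ \emph{evaluates} to $b$, written $\models M\Downarrow b$, if
$\circ,\varepsilon\models M\Downarrow b$ is derivable.

\begin{table}[ht]
\[
\begin{array}{c}
\dfrac{}{\cC,\cA\models b\Downarrow b}\,(Ax)\qquad
\dfrac{\cC,\cA@\{x':=N\}\models P[x'/x]\vec V\Downarrow b\qquad x'\text{ fresh}}
      {\cC,\cA\models(\lambda x.P)N\vec V\Downarrow b}\,(\beta)
\\[3.5ex]
\dfrac{(x:=N)\in\cA\qquad\cC,\cA\models N\vec V\Downarrow b}
      {\cC,\cA\models x\vec V\Downarrow b}\,(h)
\\[3.5ex]
\dfrac{\cC[(\lif{\circ}{N_\0}{N_\1})\vec V],\cA\models P\Downarrow b'\qquad
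       \cC,\cA\models N_{b'}\vec V\Downarrow b}
      {\cC,\cA\models(\lif{P}{N_\0}{N_\1})\vec V\Downarrow b}\,(\tm{if}\ b')
\end{array}
\]
\caption{The machine $\K$.}\label{tab:machine}
\end{table}

\subsection{A version of $\K$ without contexts}

To count lookups, we substitute the stored terms for their variables and
leave a mark wherever a lookup is due.

\begin{definition}
\emph{Marked terms} are obtained by adding a constructor $\mk{M}$ to the
grammar of terms. On closed marked terms, $M\downarrow b$ is defined by
\[
\begin{array}{c}
\dfrac{}{b\downarrow b}\,(Ax)\qquad
\dfrac{P[\mk N/x]\vec V\downarrow b}{(\lambda x.P)N\vec V\downarrow b}\,(\beta)
\qquad
\dfrac{N\vec V\downarrow b}{\mk N\vec V\downarrow b}\,(h)
\\[3.5ex]
\dfrac{P\downarrow b'\qquad N_{b'}\vec V\downarrow b}
      {(\lif{P}{N_\0}{N_\1})\vec V\downarrow b}\,(\tm{if}\ b')
\end{array}
\]
The rules are deterministic, so $M$ has at most one derivation. We let
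$\cost(M)$ be the largest number of $(h)$ rules on a branch of this
derivation, and $\cost(M)=\infty$ if there is no derivation.
\end{definition}

Thus $\cost(b)=0$ and, in $\mathbb N\cup\{\infty\}$,
\begin{align}
\cost((\lambda x.P)N\vec V)&=\cost(P[\mk N/x]\vec V),\label{eq:beta}\\
\cost(\mk N\vec V)&=1+\cost(N\vec V),\label{eq:h}\\
\cost((\lif{P}{N_\0}{N_\1})\vec V)&\le
  \max\{\cost(P),\cost(N_\0\vec V),\cost(N_\1\vec V)\}.\label{eq:if}
\end{align}

\begin{lemma}\label{lem:unfold}
Let $M$ be a closed term without marks. Then $\models M\Downarrow b$ if and
only if $M\downarrow b$. Every branch of a computation of
$\models M\Downarrow b$ contains at most $\cost(M)$ lookups.
\end{lemma}

\begin{proof}
For $\cA=\{x_1:=N_1,\dots,x_k:=N_k\}$, put
$Q^\cA=Q[\mk{N_k}/x_k]\cdots[\mk{N_1}/x_1]$. Read upwards from $M$, the
machine rules maintain that $\FV(N_i)\subseteq\{x_1,\dots,x_{i-1}\}$ and that
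the free variables of the subject $Q$ are assigned in $\cA$. Hence $Q^\cA$ is
closed. It has the same head constructor and number of arguments as $Q$,
except that a head variable becomes a mark. So $Q$ fits the conclusion of a
machine rule exactly when $Q^\cA$ fits that of the rule for $\downarrow$ with
the same name. The premises correspond too. This is immediate for
$(\tm{if}\ b')$, and for $(h)$ and $(\beta)$ it follows from
\[
x^\cA=\mk{N^\cA}\ \text{ if }(x:=N)\in\cA,\qquad
(P[x'/x]\vec V)^{\cA@\{x':=N\}}=P^\cA[\mk{N^\cA}/x]\,\vec V^\cA,
\]
where in the second equation the bound variable $x$ is chosen outside $\cA$.
By induction, a derivation in either system gives one in the other with the
same tree of rules.
\end{proof}

\subsection{Space Measures}

\begin{definition}[\cite{GMR}]
The size $|\cA|$ is the sum of $|N|+1$ over the assignments $x:=N$ in $\cA$.
The size $|\cC|$ is computed as for terms, with $|{\circ}|=1$. The size of a
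configuration $\cC,\cA\models Q\Downarrow b$ is $|\cC|+|\cA|+|Q|$. If $M$
evaluates, $\spc(M)$ is the largest size of a configuration in its
computation, which is unique up to the choice of fresh names.
\end{definition}

\begin{remark}\label{rem:tm}
A Turing machine can evaluate $M$ in space $O(s\log s)$, where $s=\spc(M)$.
Like the small step machine of \cite{GMR}, it visits the computation depth
first, from left to right. It keeps the current $\cC$, $\cA$ and subject, and
records with each conditional in $\cC$ the length that $\cA$ had when that
conditional was pushed. When the subject is a boolean $b'$, it stops if
$\cC=\circ$. Otherwise it pops the innermost
$(\lif{\circ}{N_\0}{N_\1})\vec V$, cuts $\cA$ back to the recorded length,
and continues with $N_{b'}\vec V$, which is the pending right premise. If
fresh variables are named by their positions in $\cA$, these data consist of
$O(s)$ symbols and counters of $O(\log s)$ bits each.
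\end{remark}

\begin{lemma}\label{lem:space}
If a closed term $M$ of size $n$ evaluates, then
$\spc(M)\le 1+n+(n-1)\,\cost(M)$.
\end{lemma}

\begin{proof}
Call $N$ an \emph{argument} of a term if that term has a subterm $PN$. In
every configuration, the terms stored in $\cA$ and the arguments of the
subject have size at most $n$. Indeed, this holds at the root. Going up, rule
$(\beta)$ stores an argument of the old subject, and every argument of a new
subject is, up to renaming variables, an argument of the old subject or a
subterm of a stored term.

Now compare the size of a premise with that of its conclusion. Rule $(\beta)$
moves $|N|+1$ units from the subject to $\cA$. The left premise of
$(\tm{if}\ b')$ moves $1+|N_\0|+|N_\1|+\sum_i|V_i|$ units from the subject to
$\cC$, and its right premise is smaller than the conclusion. Only $(h)$ can
increase the size, and it adds $|N|-1\le n-1$. The root has size $1+n$, so
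Lemma~\ref{lem:unfold} gives the bound.
\end{proof}

\section{PSPACE Soundness}\label{sec:sound}

It remains to bound the cost of a program. We first extend the cost to a norm
at every type and bound the norm of a typed term. Soundness is the case of
the type $\bt$.

\subsection{Norms and $\BSTA$}

Fix an integer $r\ge1$. Numbers below range over $\mathbb N\cup\{\infty\}$.

\begin{definition}
A \emph{test} is a pair $(\vec V,k)$ of a sequence of closed marked terms and
a number. A \emph{valuation} $\rho$ maps each type variable to an arbitrary
set of tests. By induction on types, we define a set of tests $\sem A_\rho$
for each linear type, and a \emph{norm} $\nm M^\rho_\sigma$ for each type
$\sigma$ and closed marked term $M$:
\begin{align*}
\sem\bt_\rho&=\{(\varepsilon,0)\},\qquad
\sem\alpha_\rho=\rho(\alpha),\qquad
\sem{\forall\alpha.A}_\rho=\textstyle\bigcup_X\sem A_{\rho[\alpha\mapsto X]},\\
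\sem{\tau\lin A}_\rho&=\{((N,\vec V),\ \nm N^\rho_\tau+k)\mid
   N\text{ a closed marked term},\ (\vec V,k)\in\sem A_\rho\},\\[1ex]
\nm M^\rho_A&=\min\{p\mid\cost(M\vec V)\le p+k
   \text{ for all }(\vec V,k)\in\sem A_\rho\},\\
\nm M^\rho_{\bang\sigma}&=r\,\nm M^\rho_\sigma .
\end{align*}
Here $X$ ranges over all sets of tests. We omit $\rho$ when it does not vary.
\end{definition}

In a test $(\vec V,k)$, the number $k$ is the share of the cost charged to
the arguments, and the norm is the share charged to the term. In particular
$\nm M_\bt=\cost(M)$. An immediate induction on types shows that tests and
norms depend only on the values of $\rho$ at the free variables of the type,
and that
\begin{equation}\label{eq:inst}
\sem{B[A/\alpha]}_\rho=\sem B_{\rho[\alpha\mapsto\sem A_\rho]}
\subseteq\sem{\forall\alpha.B}_\rho .
\end{equation}
If $\theta$ maps variables to closed marked terms, we write $M\theta$ for the
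result of replacing each free variable $x$ of $M$ by $\mk{\theta(x)}$.

\begin{lemma}[Adequacy]\label{lem:adequacy}
Let $\Gamma\vdash M:\sigma$ have a derivation of degree at most $d$, and let
$|M|\le r$. Then, for all $\rho$ and $\theta$,
\[
\nm{M\theta}_\sigma\ \le\ r^d|M|+S,
\qquad\text{where}\quad S=\sum_{x\in\FV(M)}\nm{\theta(x)}_{\Gamma(x)} .
\]
\end{lemma}

\begin{proof}
By induction on the derivation, in the notation of Table~\ref{tab:types}. The
terms in the premises still have size at most $r$. In the first four cases,
$(\vec V,k)$ is an arbitrary test in $\sem A$.
\begin{itemize}
\item Case $(Ax)$. By \eqref{eq:h},
$\cost(\mk{\theta(x)}\vec V)=1+\cost(\theta(x)\vec V)\le1+\nm{\theta(x)}_A+k
\le r^d+S+k$.

\item Case $({\lin}I)$, with $M=\lambda x.P$. Given $N$, let
$\theta'=\theta[x\mapsto N]$. By \eqref{eq:beta} and the induction
hypothesis,
\[
\cost((M\theta)N\vec V)=\cost((P\theta')\vec V)\le r^d|P|+S+(\nm N_\tau+k).
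\]
This covers every test in $\sem{\tau\lin A}$.

\item Case $({\lin}E)$, with $M=PN$. The pair
$((N\theta,\vec V),\nm{N\theta}_\tau+k)$ belongs to $\sem{\tau\lin A}$, so
\[
\cost((M\theta)\vec V)\le\nm{P\theta}_{\tau\lin A}+\nm{N\theta}_\tau+k
\le r^d(|P|+|N|)+S+k .
\]
The last step adds the two induction hypotheses, using
$\FV(P)\cap\FV(N)=\emptyset$.

\item Case $(\bt E)$. By \eqref{eq:if},
\[
\cost((M\theta)\vec V)\le
\max\{\nm{P\theta}_\bt,\ \nm{N_\0\theta}_A+k,\ \nm{N_\1\theta}_A+k\},
\]
and by induction each of the three norms is at most $r^d|M|+S$.

\item Case $(m)$. Let $\theta'$ send every $x_i$ to $\theta(x)$ and agree
with $\theta$ elsewhere. Then $M\theta=P\theta'$ and $|M|=|P|$, so it
suffices to compare the sums. If no $x_i$ is free in $P$, they are equal.
Otherwise $x$ is free in $M$ and contributes $r\nm{\theta(x)}_\tau$ to $S$.
In the premise, at most $|P|\le r$ of the $x_i$ are free, and each
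contributes $\nm{\theta(x)}_\tau$.

\item Case $(sp)$. The premise has degree at most $d-1$. Multiply its
inequality by $r$.

\item Case $(\forall I)$. Every test in $\sem{\forall\alpha.A}_\rho$ lies in
some $\sem A_{\rho[\alpha\mapsto X]}$. Apply the induction hypothesis with
that valuation. The sum $S$ is unchanged, since $\alpha$ is not free in
$\Gamma$.

\item Case $(\forall E)$. By \eqref{eq:inst},
$\nm{M\theta}_{B[A/\alpha]}\le\nm{M\theta}_{\forall\alpha.B}$.

\item Cases $(\bt_b I)$ and $(w)$. A boolean has norm $0$ at type $\bt$, and
weakening changes neither side of the inequality.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of PSPACE Soundness}

\begin{theorem}[Polynomial Space Soundness]\label{thm:sound}
Every $M\in\prog_d$ evaluates, and
\[
\spc(M)\le|M|^{d+2}+1 .
\]
\end{theorem}

\begin{proof}
Let $n=|M|$. Lemma~\ref{lem:adequacy} with $r=n$ gives
$\cost(M)=\nm M_\bt\le n^{d+1}$. The cost is finite, so $M$ evaluates by
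Lemma~\ref{lem:unfold}. By Lemma~\ref{lem:space},
$\spc(M)\le1+n+(n-1)n^{d+1}\le n^{d+2}+1$.
\end{proof}

This implies the bound $6|M|^{3d+3}$ of \cite{GMR}. The next example, which
is not used later, shows that the exponent $d+2$ cannot be lowered.

\begin{example}
Let $I=\lambda x.x$, $G_0=\lambda z.I^nz$ and
$G_{i+1}=(\lambda fz.f^nz)G_i$, where $F^nZ$ stands for
$F(\cdots(FZ)\cdots)$ with $n$ copies of $F$. Each $G_i$ has type
$\bt\lin\bt$ with degree $i$. So $G_d\,\0\in\prog_d$, and its size is $O(n)$
for fixed $d$. From a subject $G_iN$, the machine reaches the subject $N$
after adding at least $n^{i+2}$ to $|\cA|$. For $i=0$, it stores the terms
$I^kz'$ with $0\le k<n$, whose sizes sum to $n^2$. For $i+1$, it passes $n$
times through $G_i$. Hence $\spc(G_d\,\0)\ge n^{d+2}$.
\end{example}

\section{PSPACE Completeness}\label{sec:complete}

We now program polynomial time Alternating Turing Machines (ATMs) in $\BSTA$.
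The following lemma lets us reason about programs by equations.

\begin{lemma}\label{lem:conv}
If $M$ is a program, then $\models M\Downarrow b$ if and only if
$M=_{\beta\delta}b$.
\end{lemma}

\begin{proof}
By induction on derivations, $N\downarrow b$ implies that $N$ with its marks
erased reduces to $b$. With Lemma~\ref{lem:unfold}, this gives one direction.
Since $M$ evaluates by Theorem~\ref{thm:sound}, the other follows from
$\0\ne_{\beta\delta}\1$. To see the latter, translate $\0$ as $\lambda xy.x$,
$\1$ as $\lambda xy.y$ and $\lif{P}{N_\0}{N_\1}$ as $PN_\0N_\1$. This turns
$\beta\delta$-conversions into $\beta$-conversions, and by the Church--Rosser
theorem distinct $\beta$-normal forms are not convertible.
\end{proof}

\subsection*{$\bt$-programmable problems}

Any assumptions $x_i:\bang^{n_i}A$ with all $n_i<n$ can be \emph{merged} into
one assumption $x:\bang^nA$. Unary instances of $(m)$ raise every exponent to
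$n-1$, and one more instance identifies the variables.

As in \cite{GMR}, a string of booleans $w=b_1\cdots b_n$ is represented by
\[
\underline w=\lambda cz.\,c\,b_1(\cdots(c\,b_n\,z)\cdots),
\qquad\text{of type}\quad
\St=\forall\alpha.\,\bang(\bt\lin\alpha\lin\alpha)\lin\alpha\lin\alpha .
\]
This term has size $2n+3$. It is typed with degree $0$ by merging the
occurrences of $c$, after a weakening if $n=0$. A decision problem
$\mathcal D:\{\0,\1\}^*\to\{\0,\1\}$ is \emph{$\bt$-programmable} by a term
$F$ if, for every $w$, the term $F\underline w$ is a program and
$\models F\underline w\Downarrow\mathcal D(w)$.

\subsection*{Alternating Turing Machines}

An ATM has a finite set $Q$ of states, each universal or existential, an
initial state $q_0$, a finite alphabet $\Sigma\supseteq\{\0,\1,\square\}$
disjoint from $Q$, and sets of moves
$\delta(q,a)\subseteq Q\times\Sigma\times\{\tm{Left},\tm{Right}\}$. Its one
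tape is infinite to the right and initially holds the input followed by
blanks $\square$. The head starts on the first cell and never moves to the
left of it. A universal configuration is accepted if all its successors are,
and an existential one if some successor is. Accepting and rejecting states
are thus universal and existential states without moves.

We use the theorem of Chandra, Kozen and Stockmeyer \cite{CKS} in its usual
one-tape form:
\begin{quote}
For every $\mathcal D$ in PSPACE there are an ATM and an integer $e\ge1$ such
that, on every input $w$ of length $n$, all computation paths have fewer than
$T=(n+2)^e$ steps, and the initial configuration is accepted exactly when
$\mathcal D(w)=\0$.
\end{quote}
Fix such a machine. Its head stays within the first $n+T$ cells, which we
arrange in a circle. A configuration is then a pair $(q,u)$, where the word
$u=u_1\cdots u_k$, with $k=n+T\ge2$, lists these cells cyclically from the
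scanned one. The initial word is $w\,\square^T$. Writing $a$ and moving
changes $u$ into
\begin{equation}\label{eq:moves}
u_2\cdots u_k\,a\quad\text{(right)},\qquad\qquad
u_k\,a\,u_2\cdots u_{k-1}\quad\text{(left)}.
\end{equation}

\subsection*{Boolean connectives and case analysis}

Put $M\wedge N=\lif{M}{N}{\1}$ and $M\vee N=\lif{M}{\0}{N}$. The empty
conjunction is $\0$ and the empty disjunction is $\1$. By $(\bt E)$ and
$(w)$, finite conjunctions and disjunctions of terms of type $\bt$ in a
context of linear types have type $\bt$ in that same context.

Enumerate $Q\cup\Sigma$ as $a_1,\dots,a_m$. We code $a_i$ by the projection
$\code{a_i}=\lambda x_1\dots x_m.x_i$, of type
$\Lt=\bt\lin\cdots\lin\bt\lin\bt$ with $m$ arguments. Let $\tm{is}_{a_i}(M)$
be $M$ applied to $m$ booleans, of which only the $i$-th is $\0$. For a
nonempty set $E\subseteq Q\cup\Sigma$, let
\[
\caseof{M}{(a\Rightarrow N_a)_{a\in E}}
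\]
be the chain of conditionals $\lif{\tm{is}_a(M)}{N_a}{\cdots}$ running
through $E$, with the last $N_a$ as final branch. It is convertible to $N_a$
whenever $M=_{\beta\delta}\code a$ with $a\in E$. By $(\bt E)$, it has type
$A$ in $\Gamma$ whenever $\Gamma\vdash M:\Lt$ and $\Gamma\vdash N_a:A$ for
all $a\in E$. So a linear variable inspected in $M$ remains available in
every branch.

\subsection*{Tapes}

A word $u\in\Sigma^k$ is represented by
$\overline u=\lambda cz.\,c\,\code{u_1}(\cdots(c\,\code{u_k}\,z)\cdots)$. The
type of tapes is
\[
\Wt=\forall\alpha.\,\bang^{2e+1}(\Lt\lin\alpha\lin\alpha)\lin\alpha\lin\alpha .
\]
For $a\in\Sigma$, define
\begin{align*}
\tm{first}&=\lambda t.\,t\,(\lambda xy.x)\,\code\square
  &&:\ \Wt\lin\Lt,\\
\tm{rev}&=\lambda tc.\,t\,(\lambda xgy.\,g\,(c\,x\,y))\,(\lambda y.y)
  &&:\ \Wt\lin\Wt,\\
\tm{push}_a&=\lambda tcz.\,t\,(\lambda xgy.\,c\,y\,(g\,x))\,(\lambda y.z)\,\code a
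  &&:\ \Wt\lin\Wt .
\end{align*}
To type these terms, instantiate the type of $t$ at $\Lt$, $\alpha\lin\alpha$
and $\Lt\lin\alpha$ respectively, and apply $(sp)$ to its first argument
$2e+1$ times. No variable occurs twice, and the only variable that can be
free in that argument is $c$, which thus receives the type required by $\Wt$.
Unfolding the definitions gives, for $k\ge1$,
\[
\tm{first}\ \overline u=_{\beta\delta}\code{u_1},\qquad
\tm{rev}\ \overline u=_{\beta\delta}\overline{u_k\cdots u_1},\qquad
\tm{push}_a\,\overline u=_{\beta\delta}\overline{a\,u_1\cdots u_{k-1}} .
\]
In $\tm{rev}$, each position adds its letter $x$ to the accumulator $y$. In
$\tm{push}_a$, each position outputs the letter $y$ it receives and hands its
own letter $x$ to the next, and $\lambda y.z$ discards the last one.

The two moves, both of type $\Wt\lin\Wt$, are
\begin{align*}
\tm{Right}_a&=\lambda t.\,\tm{rev}\,(\tm{push}_a(\tm{rev}\ t)),\\
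\tm{Left}_a&=\lambda t.\,\caseof{\tm{first}\,(\tm{rev}\ t)}
 {\bigl(a'\Rightarrow\tm{push}_{a'}(\tm{push}_a(\tm{Right}_a\,t))\bigr)_{a'\in\Sigma}} .
\end{align*}
They compute \eqref{eq:moves}. Indeed, $\tm{Right}_a$ reverses
$a\,u_k\cdots u_2$, which gives $u_2\cdots u_k\,a$. Pushing $a$ on this word
gives $a\,u_2\cdots u_k$, and then pushing $a'=u_k$ gives
$u_k\,a\,u_2\cdots u_{k-1}$.

\subsection*{Evaluation function}

Let $\Ht=\Lt\lin\Wt\lin\bt$. For $q\in Q$ and $a\in\Sigma$, let $N_{q,a}$ be
the conjunction, if $q$ is universal, or the disjunction, if $q$ is
existential, of the terms
\[
h\ \code{q'}\ (D_{a'}\,t)\qquad\text{for }(q',a',D)\in\delta(q,a),
\]
where $D_{a'}$ is $\tm{Left}_{a'}$ or $\tm{Right}_{a'}$ according to $D$.
Define $\tm{Base}=\lambda pt.\0$ and
\[
\tm{Step}=\lambda hpt.\ \caseof{p}
 {\bigl(q\Rightarrow\caseof{\tm{first}\ t}{(a\Rightarrow N_{q,a})_{a\in\Sigma}}\bigr)_{q\in Q}} .
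\]
After weakening, $p$, $\tm{first}\ t$ and all the terms
$h\,\code{q'}\,(D_{a'}\,t)$ are typed in the single context
$h:\Ht,\,p:\Lt,\,t:\Wt$. They are combined only by connectives and case
analysis. Hence $\vdash\tm{Step}:\Ht\lin\Ht$, and clearly
$\vdash\tm{Base}:\Ht$.

\begin{lemma}\label{lem:step}
Let $(q,u)$ be a configuration reachable on input $w$, from which all paths
have fewer than $i$ steps. Then
$(\tm{Step}^i\,\tm{Base})\,\code q\,\overline u$ is convertible to $\0$ if
$(q,u)$ is accepted, and to $\1$ otherwise.
\end{lemma}

\begin{proof}
By induction on $i$, the case $i=0$ being vacuous. For $i>0$, the term is
convertible to $N_{q,u_1}$ with $\tm{Step}^{i-1}\,\tm{Base}$ for $h$ and
$\overline u$ for $t$. By \eqref{eq:moves}, this is convertible to the
conjunction or disjunction, according to $q$, of the terms
$(\tm{Step}^{i-1}\,\tm{Base})\,\code{q'}\,\overline{u'}$ over the successors
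$(q',u')$ of $(q,u)$. The induction hypothesis applies to each of them.
\end{proof}

One iterator provides both the $T$ steps and the $T$ blanks. For every linear
type $A$,
\[
\tm{Rep}=\lambda sfz.\,s\,(\lambda x.f)\,(f(fz))
\quad:\quad\St\lin\bang^2(A\lin A)\lin A\lin A .
\]
Here the type of $s$ is instantiated at $A$, rule $(sp)$ is applied once to
$\lambda x.f$, and the three occurrences of $f$ are merged. We have
$\tm{Rep}\,\underline w\,G\,Z=_{\beta\delta}G^{n+2}Z$. With $s$ a free
variable, put
\begin{align*}
\tm{Iter}[G]&=\tm{Rep}\,s\,(\cdots(\tm{Rep}\,s\,G)\cdots)
  \qquad(e\text{ copies of }\tm{Rep}),\\
\tm{Init}&=\lambda c.\ (\lambda fgz.f(gz))\
  \bigl(s\,(\lambda x.\,c\,(\lif{x}{\code\0}{\code\1}))\bigr)\
  \tm{Iter}[c\,\code\square],\\
\tm{eval}&=\lambda s.\ \tm{Iter}[\tm{Step}]\ \tm{Base}\ \code{q_0}\ \tm{Init}.
\end{align*}

\begin{theorem}[Polynomial Space Completeness]\label{thm:complete}
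Every decision problem $\mathcal D$ in PSPACE is $\bt$-programmable by a
closed term of type $\bang^j\St\lin\bt$, for some $j$.
\end{theorem}

\begin{proof}
We first type $\tm{eval}$, giving distinct names to the occurrences of $s$
and $c$. If $G$ has type $A\lin A$, so does $\tm{Iter}[G]$, by applying
$(sp)$ twice to the second argument of each $\tm{Rep}$. This prefixes the
assumptions of $G$ by $\bang^{2e}$, and gives the copies of $s$ the types
$\St,\bang^2\St,\dots,\bang^{2e-2}\St$. In $\tm{Init}$, both arguments of
$\lambda fgz.f(gz)$ have type $\alpha\lin\alpha$. The two copies of
$c:\Lt\lin\alpha\lin\alpha$ lie under $1$ and $2e$ instances of $(sp)$, so
they merge at exponent $2e+1$, and $\tm{Init}$ has type $\Wt$. Merging all
copies of $s$ gives $\vdash\tm{eval}:\bang^{2e-1}\St\lin\bt$. Since
$\underline w$ is closed, $(sp)$ gives it the type $\bang^{2e-1}\St$, so
$\tm{eval}\,\underline w$ is a program.

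When $s$ is replaced by $\underline w$, we have
$\tm{Iter}[G]\,Z=_{\beta\delta}G^TZ$, and therefore
$\tm{Init}=_{\beta\delta}\overline{w\,\square^T}$. By Lemma~\ref{lem:step},
\[
\tm{eval}\ \underline w\ =_{\beta\delta}\
(\tm{Step}^T\,\tm{Base})\,\code{q_0}\,\overline{w\,\square^T}
\ =_{\beta\delta}\ \mathcal D(w).
\]
Lemma~\ref{lem:conv} gives
$\models\tm{eval}\,\underline w\Downarrow\mathcal D(w)$.
\end{proof}

\begin{corollary}
A decision problem is in PSPACE if and only if it is $\bt$-programmable by a
closed term of type $\bang^j\St\lin\bt$, for some $j$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:complete}. Conversely, let
$\vdash F:\bang^j\St\lin\bt$ have a derivation of degree $d$. For $w$ of
length $n$, the program $F\underline w$ has size $|F|+2n+3$ and belongs to
$\prog_{\max(d,j)}$. By Theorem~\ref{thm:sound} and Remark~\ref{rem:tm}, a
Turing machine evaluates it in space polynomial in $n$.
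\end{proof}

\section{Conclusion}\label{sec:concl}

The space bound for $\BSTA$ can be read directly from its typing rules.
Application adds norms, the conditional takes their maximum, and promotion
multiplies them by a number large enough to pay for any instance of $(m)$.
The sharing of contexts that produces the maximum also does most of the work
in the completeness proof, where it serves both for alternation and for
reading the tape. Subject reduction and strong normalization, proved in
\cite{GMR} and not reproved here, remain of independent interest, but the
characterization of PSPACE does not depend on them.

\end{document}
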